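\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ti}{\widetilde}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
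\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\allowdisplaybreaks

\begin{document}
\title[Self-similar blow up for the Zakharov system]{A short construction of smooth asymptotically self-similar blow up for the scalar Zakharov system in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin recently proved that each of Masselin's profiles $(P,N)$ gives rise to a smooth radial solution of the three-dimensional Zakharov system which collapses as
\[
\psi\sim\frac{e^{i(T-t)^{-1/3}}}{T-t}P\Big(\frac{x}{\sqrt3(T-t)^{2/3}}\Big),\qquad
n\sim\frac1{3(T-t)^{4/3}}N\Big(\frac{x}{\sqrt3(T-t)^{2/3}}\Big)
\]
and has a smooth limit away from the origin. We give a simpler proof of this theorem, with all of its estimates.

We use a single expansion, whose terms are smooth up to the blow up time for $x\ne0$, so that no matching of regions is needed. One identity for the relative Hamiltonian controls the remainder in the energy space. Higher derivatives follow by an elementary induction on a fixed time interval, and compactness yields the smooth solution directly.
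\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The scalar Zakharov system
\begin{equation}\label{eq:Za}
\begin{cases}
i\p_t\psi+\De\psi=n\psi,\\
\p_t^2n-\De n=\De|\psi|^2
\end{cases}
\end{equation}
couples the complex envelope $\psi$ of a Langmuir wave to a real fluctuation $n$ of the ion density \cite{Za}. Its local theory in Sobolev spaces is well understood, see Ozawa and Tsutsumi \cite{OT}, Bourgain and Colliander \cite{BC}, and Ginibre, Tsutsumi and Velo \cite{GTV}. For the radial dynamics in $\R^3$ below and slightly above the ground state, see \cite{GNW,GN}.

Singular solutions were first found in dimension two, by Glangetas and Merle \cite{GM}. Ghoul, Liu and Masmoudi \cite{GLM} have shown that the small-parameter part of that family is stable. Krieger and Schmid \cite{KS} constructed blow up in dimension four. In dimensions two and three, Merle \cite{Me96} proved that radial solutions of negative energy blow up in finite or infinite time, and Liu \cite{Liu} has just excluded the second alternative. These virial arguments do not describe the singularity.

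From now on the space is $\R^3$. Formal and numerical work \cite{BZS,ZS,LPSSW} predicts a supersonic collapse at the scale $(T-t)^{2/3}$, during which $\De n$ is negligible next to $\p_t^2n$. The profiles of this collapse are functions of the rescaled radius $\eta$ and solve
\begin{equation}\label{eq:PN}
\begin{cases}
\De P-P-NP=0,\\
\frac29\big(2\eta^2N''+13\eta N'+14N\big)=\De(P^2).
\end{cases}
\end{equation}
Masselin \cite{Ma} found a sequence $(P_k,N_k)_{k\ge1}$ of solutions with $P_k>0$, see Lemma~\ref{lem:profile}. We view them as radial functions on $\R^3$. Yin \cite[Theorem 1.1]{Yin} proved that all of them occur in actual solutions of \eqref{eq:Za}. Our purpose is to give a short proof of that result.

\begin{thm}[Yin]\label{thm:main}
Let $k\ge1$. There are $T>0$ and a radial solution of \eqref{eq:Za}, with $n$ real and $\psi,n\in C^\infty([0,T);H^s(\R^3))$ for every $s$, such that the following hold for $0\le t<T$, all integers $s\ge0$, $K\ge1$, and all $\delta,r_0>0$.
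\begin{enumerate}
\item The solution blows up at time $T$, with
\begin{equation}\label{eq:main-rate}
\|\na\psi(t)\|_{L^2}\gtrsim(T-t)^{-\frac23},\qquad\|n(t)\|_{L^2}\gtrsim(T-t)^{-\frac13}.
\end{equation}
\item The rescaled solution converges to the profile:
\begin{equation}\label{eq:main-core}
\begin{aligned}
\big\|(T-t)e^{-i(T-t)^{-1/3}}\psi\big(t,\sqrt3(T-t)^{\frac23}\,\cdot\big)-P_k\big\|_{H^s}&\lesssim_{s,\delta}(T-t)^{\frac13-\delta},\\
\big\|3(T-t)^{\frac43}n\big(t,\sqrt3(T-t)^{\frac23}\,\cdot\big)-N_k\big\|_{H^s}&\lesssim_s(T-t)^{\frac13}.
\end{aligned}
\end{equation}
\item For some fixed real radial $n_0,n_1\in C^\infty(\R^3\setminus\{0\})$ supported in $\{|x|\le2\}$,
\begin{equation}\label{eq:main-remote}
\begin{aligned}
\|\psi(t)\|_{H^{s+2}(|x|>r_0)}+\|\p_t\psi(t)\|_{H^s(|x|>r_0)}&\lesssim_{r_0,s,K}(T-t)^K,\\
\|n(t)-n_0\|_{H^{s+1}(|x|>r_0)}+\|\p_tn(t)-n_1\|_{H^s(|x|>r_0)}&\lesssim_{r_0,s}T-t.
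\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Besides textbook analysis, the proof relies on the local theory of \cite{OT} and on the existence of the profiles \cite{Ma}, both recalled in Section~\ref{sec:pre}. No result proved in \cite{Yin} is used.
\end{rem}

\subsection{Strategy of the proof}
As in \cite{Yin}, we build an accurate approximate solution and then solve the equation away from the singular time, in the manner of Merle \cite{Me90}. We indicate in each step what is borrowed and what changes.

\medskip\noindent
\textit{Step 1.} The formal expansion. We expand in powers of $(T-t)^{1/3}$ with logarithms. The phase and the mass take care of the two solvability conditions of the Schr\"odinger equation. What remains is a nonlocal equation for the density, which is solved by analytic Fredholm theory. This scheme is Yin's; the elimination of $\psi$ by an elliptic inverse also appears in \cite{KS,GLM}.

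In \cite{Yin} the Fredholm property is proved in spaces of convergent power series, using Frobenius expansions and a Green function. We use the homogeneous norm $\|\na^sh\|_{L^2}$. For this norm the scaling generator is a large constant plus a skew-adjoint operator, while the nonlocal term is bounded independently of $s$ up to a compact operator. This effect of high derivatives is familiar from the study of self-similar blow up, see for instance \cite{MRRS}.

\medskip\noindent
\textit{Step 2.} The approximate solution. In \cite{Yin} each term is expanded at spatial infinity, matched with a free wave, and glued to it at $|x|\sim(T-t)^{1/2}$. We avoid all three operations. In the original variables, the equation for each density term says that its second time derivative is smooth up to $t=T$ for $x\ne0$. The term itself is therefore smooth there. By homogeneity, the series is then asymptotic in a full space-time neighbourhood of the singular point, and one Borel summation suffices. This is the point of view of polyhomogeneous expansions \cite{Mel}; see \cite{Ka} for a recent use in a blow up problem. We obtain one approximate solution, with no error in the wave equation and an error of infinite order in the Schr\"odinger equation.

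\medskip\noindent
\textit{Step 3.} The exact solution. As in \cite{Yin}, the aim is an energy inequality with growth rate $C/(T-t)$. There it is obtained in each high Sobolev norm for a reduced linear system, built from a moving projection, two modulation parameters and a normal form. A contraction then gives solutions of finite regularity, which are finally shown to coincide.

We use the spectral structure only at the level of the energy, where the Hamiltonian provides the cancellations. We rotate by one explicit phase and differentiate an energy-mass functional of Weinstein's type \cite{We}, which gives the exact nonlinear identity \eqref{eq:identity}. Since the resulting bound is of infinite order, all lower order terms in the higher estimates are negligible, however singular their coefficients. We can thus induct on the Sobolev index, as is done for multi-solitons in \cite{Mar,CF}. Following \cite{OT}, we avoid a loss of derivatives by estimating $\p_t\psi$.

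\subsection{Notation}
We fix $k$ and write $(P,N)=(P_k,N_k)$. All constants may depend on $k$. The map $(\psi,n)(t)\mapsto(\bar\psi,n)(T-t)$ preserves \eqref{eq:Za}. \emph{In the rest of the paper we use it to place the singularity at $t=0$, and we work with $t>0$.} Set
\[
\tau=t^{\frac13},\qquad\ell=\sqrt3\,\tau^2,\qquad y=x/\ell,\qquad\rho=(t^4+|x|^6)^{\frac1{12}}.
\]
The function $\rho$ is smooth on $\Omega=([0,\infty)\times\R^3)\setminus\{(0,0)\}$. With $\jb y=(1+|y|^2)^{1/2}$ we have
\begin{equation}\label{eq:rho}
\tau\le\rho\lesssim\tau\jb y^{\frac12},\qquad|x|\le\rho^2.
\end{equation}
We write $(f,g)=\int_{\R^3}f\bar g$, $\|f\|=\|f\|_{L^2}$ and $H^\infty=\bigcap_sH^s$. The letter $a$ denotes a multi-index and $b$ a nonnegative integer. For functions of $(t,x)$, derivatives and norms refer to these variables, and $f_t=\p_tf$. The operators $L,R,A$ defined below act in $y$ at fixed $t$. A quantity is $O(t^\infty)$ if it is bounded by $C_Kt^K$ for every $K$.

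\section{Preliminaries}\label{sec:pre}

\subsection{Cauchy theory}
Only smooth data will occur.

\begin{lem}[{\cite[Theorem 1.1]{OT}}]\label{lem:Cauchy}
Data $(\psi,n,n_t)(t_0)\in(H^\infty)^3$, with the last two components real, generate a unique solution $\psi,n\in C^\infty([t_0,t_1];H^\infty)$ of \eqref{eq:Za}. The length $t_1-t_0>0$ depends only on a bound for the data in $H^2\times H^1\times L^2$.
\end{lem}

Here smoothness in time follows from spatial regularity and the equations. By uniqueness, radial data give radial solutions.

\subsection{Existence of profiles}
The profiles in Theorem~\ref{thm:main} are the following. Put $\alpha_k=\frac13\sqrt{2k(4k+3)}$.

\begin{lem}[{\cite[Theorems 1, 2 and Propositions 1--3]{Ma}}]\label{lem:profile}
For each $k\ge1$, the system \eqref{eq:PN} has a solution $(P_k,N_k)$, smooth and radial on $\R^3$, with $P_k>0$, $N_k<0$ and $\alpha_k<P_k(0)<\alpha_{k+1}$. Each derivative of $P_k$ decays exponentially, and $|N_k^{(j)}(\eta)|\lesssim_j(1+\eta)^{-2-j}$ for $j\ge0$.
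\end{lem}

\subsection{Spectral properties}
Let $L=-\De_y+1+N$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $\C P$.

\begin{lem}\label{lem:L}
We have $L\ge0$, $\ker L=\C P$, and
\begin{equation}\label{eq:coercive}
\|f\|_{H^1}^2\lesssim(Lf,f)+|(f,P)|^2,\qquad f\in H^2.
\end{equation}
The operator $R=(L|_{P^\perp})^{-1}(1-\Pi)$ is bounded from $H^s$ to $H^{s+2}$ for every integer $s\ge0$. It preserves each of the classes of real, radial and Schwartz functions.
\end{lem}

\begin{proof}
Since $LP=0$ and $P>0$, we have $(Lf,f)=\int P^2|\na(f/P)|^2$ for $f\in C_c^\infty$. By Fatou's lemma the inequality $\ge$ persists on $H^2$, so $L\ge0$ and $\ker L=\C P$. The essential spectrum is $[1,\infty)$ by Weyl's theorem. Hence $L\ge c>0$ on $P^\perp$. This shows that $R$ is bounded on $L^2$ and, as $N$ is bounded, proves \eqref{eq:coercive}. Real and radial functions are clearly preserved. The identity
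\[
Rf=(1-\De)^{-1}(f-\Pi f-NRf)
\]
gives the $H^s$ bounds by induction. Moreover, $(1-\De)^{-1}$ preserves $\jb y^{-2j}H^\infty$, and multiplication by $N$ maps this space into $\jb y^{-2j-2}H^\infty$. For Schwartz $f$, induction on $j$ thus puts $Rf$ in all these spaces.
\end{proof}

We also need the analytic Fredholm theorem.

\begin{lem}[{\cite[Theorem D.4]{Zw}}]\label{lem:Fredholm}
Let $\calL(\lam)$ be a holomorphic family of Fredholm operators between two Banach spaces, defined on a connected open subset of $\C$. If it is invertible at one point, then $\calL(\lam)^{-1}$ is meromorphic on that set.
\end{lem}

\section{Analysis of the formal expansion}\label{sec:formal}

The pair $(e^{i\gamma(t)}\phi,\nu)$, with $\gamma'=\om$, solves \eqref{eq:Za} exactly when the two expressions
\[
\calE_\psi(\phi,\nu,\om)=i\phi_t+\De\phi-(\nu+\om)\phi,\qquad
\calE_n(\phi,\nu)=\nu_{tt}-\De\nu-\De|\phi|^2
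\]
vanish. For real $\nu,\om$ and rapidly decaying $\phi$ we have the mass identity
\begin{equation}\label{eq:mass}
\ddt\|\phi\|^2=2\Im\big(\calE_\psi(\phi,\nu,\om),\phi\big).
\end{equation}

We say that a function on $\{t>0\}$ has \emph{degree} $d\in\Z$ if it is a finite sum
\begin{equation}\label{eq:degree}
f(t,x)=\tau^d\sum_{j=0}^J(\log\tau)^jf_j(y)
\end{equation}
with smooth radial coefficients $f_j$. Degrees add under multiplication, $\p_t$ lowers the degree by $3$, and $\De$ lowers it by $4$. Nonzero functions of distinct degrees are linearly independent. Among the functions of degree $d$ we single out three spaces:
\begin{itemize}
\item $f\in\calT^d$ if the $f_j$ are constants;
\item $f\in\calS^d$ if the $f_j$ are Schwartz functions;
\item $f\in\calC^d$ if $f$, as a function of $(t,x)$, extends smoothly to $\Omega$.
\end{itemize}
We write $\calS^{\ge d}$ for the finite sums of elements of $\calS^{d'}$ with $d'\ge d$, and likewise for $\calT$ and $\calC$. We abbreviate $\phi_{<M}=\sum_{m<M}\phi_m$.

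\begin{prop}\label{prop:formal}
There are $\phi_m\in\calS^{m-3}$, real $\nu_m\in\calC^{m-4}$ and real $\om_m\in\calT^{m-4}$, $m\ge0$, starting with
\begin{equation}\label{eq:first}
\phi_0=t^{-1}P(y),\quad\nu_0=\ell^{-2}N(y),\quad\om_0=\ell^{-2},\qquad
\phi_1=\tfrac i2\tau|y|^2\phi_0,\quad\nu_1=\om_1=0,
\end{equation}
such that for every $M\ge1$
\begin{equation}\label{eq:formal}
\begin{gathered}
\calE_\psi(\phi_{<M},\nu_{<M},\om_{<M})\in\calS^{\ge M-7},\qquad
\calE_n(\phi_{<M},\nu_{<M})\in\calC^{\ge M-10},\\
\|\phi_{<M}\|^2-\|\phi_0\|^2\in\calT^{\ge M}.
\end{gathered}
\end{equation}
\end{prop}

Note that $\|\phi_0\|^2=3^{3/2}\|P\|^2$ does not depend on $t$. We prove the proposition after two lemmas. The first is elementary, and takes the place of the analysis at spatial infinity.

\begin{lem}\label{lem:classes}
Let $f$ be as in \eqref{eq:degree}.
\begin{enumerate}
\item If $f\in\calC^d$, then for all $a,b,j$,
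\begin{equation}\label{eq:symbol}
|\p_t^b\p_x^af|\lesssim\rho^{d-3b-2|a|}\jb{\log\rho}^J,\qquad|\p_y^af_j|\lesssim\jb y^{\frac d2+1-|a|}.
\end{equation}
In particular $\calC^d\cdot\calS^{d'}\subset\calS^{d+d'}$.
\item If $f\in\calS^d$, then $f\in\calC^d$, and the first bound in \eqref{eq:symbol} holds with an extra factor $\jb y^{-K}$ for every $K$.
\item If $f_{tt}\in\calC^{d-6}$, then $f\in\calC^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The field $Z=3t\p_t+2x\cdot\na$ equals $\tau\p_\tau$ at fixed $y$, and it preserves $\calC^d$. Put $F_j=(Z-d)^jf/j!\in\calC^d$. Taylor's formula for polynomials in $\log\tau$ gives, for $c>0$,
\[
f(c^3t,c^2x)=c^d\sum_{j=0}^J(\log c)^jF_j(t,x),\qquad f_j(y)=F_j(1,\sqrt3y).
\]
Differentiate the first identity and let $(t,x)$ range over the compact set $\{\rho=1\}\subset\Omega$. This proves the first bound. Applied to $F_j$ at $t=1$, that bound implies the second.

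(2) Direct differentiation gives $|\p_t^b\p_x^af|\lesssim\tau^{d-3b-2|a|}\jb{\log\tau}^J\jb y^{-K}$ for all $K$. So all derivatives tend to zero as $t\to0$, locally uniformly in $x\ne0$. By \eqref{eq:rho} we may replace $\tau$ by $\rho$ in this family of bounds.

(3) For $x\neq0$ write $f(t,x)=f(1,x)+(t-1)f_t(1,x)+\int_1^t(t-t')f_{tt}(t',x)\ud t'$.
\end{proof}

The second lemma solves the linearized equation for the density. Define
\[
Ah=2\De_y\big(P\,R(Ph)\big).
\]

\begin{lem}\label{lem:density}
For every $d\in\Z$ and real $g\in\calC^{d-6}$ there is a real $\nu\in\calC^d$ such that
\begin{equation}\label{eq:density}
\nu_{tt}+t^{-2}A\nu=g.
\end{equation}
\end{lem}

\begin{proof}
Let $D=2y\cdot\na_y$. In the variables $(\tau,y)$ we have $t\p_t=\frac13(\tau\p_\tau-D)$, so
\begin{equation}\label{eq:pencil}
(t^2\p_t^2+A)\big(\tau^\lam h(y)\big)=\tau^\lam\calL(\lam)h,\qquad\calL(\lam)=\tfrac19(D-\lam)(D-\lam+3)+A.
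\end{equation}
We invert $\calL(\lam)$ meromorphically and take a residue.

\smallskip\noindent
\textit{Step 1.} The operator $D$. For an integer $s\ge2$, let $X_s$ consist of the radial $h\in H^s_{\rm loc}(\R^3)$ with $\na^sh\in L^2$ and $\na^{s-1}h\in L^6$, normed by
\[
\|h\|_{X_s}^2=\|\na^sh\|^2+\sum_{j\le s-2}|\na^jh(0)|^2.
\]
By the Sobolev and Morrey inequalities, this norm controls $\|\na^{s-1}h\|_{L^6}$ and $\|\jb y^{-s}\na^jh\|_{L^\infty}$ for $j\le s-2$. Thus $X_s$ is a Hilbert space, and multiplication by a Schwartz function is bounded from $X_s$ to $H^s$. Also, radial $H^s$ embeds in $X_s$.

We realize $D$ on $X_s$ as the generator of the group $h\mapsto h(e^{2\sigma}\cdot)$. The space is the orthogonal sum of two invariant subspaces. The first consists of the radial polynomials of degree at most $s-2$. There $D$ has the orthogonal eigenvectors $|y|^{2j}$, with eigenvalues $4j\ge0$. The second consists of the $h$ with $\na^jh(0)=0$ for $j\le s-2$. There the group multiplies norms by $e^{\kappa\sigma}$, where $\kappa=2s-3$.

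This has two consequences. First, for real $\lam<0$,
\begin{equation}\label{eq:resolvent}
(D-\lam)^{-1}h=\int_0^\infty e^{\lam\sigma}h(e^{-2\sigma}\cdot)\ud\sigma,\qquad\|(D-\lam)^{-1}\|_{X_s\to X_s}\le|\lam|^{-1}.
\end{equation}
Second, let $D_0$ equal $\kappa$ on the first subspace and $D$ on the second. Then $D_0-\kappa$ is skew-adjoint, by Stone's theorem.

\smallskip\noindent
\textit{Step 2.} The operator $A$. By Lemma~\ref{lem:L}, $A$ is bounded on $X_s$. From $LP=0$ and $LR=1-\Pi$ we get
\[
Ah=-2P^2h+4(\De P)R(Ph)+4\na P\cdot\na R(Ph)+2P\,\Pi(Ph).
\]
By Lemma~\ref{lem:L} and the Leibniz rule, the map $h\mapsto\na^sAh+2P^2\na^sh$ is bounded from $X_s$ to $\jb y^{-1}H^1$. It is therefore compact into $L^2$. Define $B$ on $X_s$ by $(Bh,h')_{X_s}=-2(P^2\na^sh,\na^sh')$. The point values in the inner product of $X_s$ contribute an operator of finite rank. Hence
\[
A-B\ \text{ is compact on }X_s,\qquad\|B\|_{X_s\to X_s}\le2\|P\|_{L^\infty}^2.
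\]

\smallskip\noindent
\textit{Step 3.} Inversion. Regard $\calL(\lam)$ as an operator from the domain of $D^2$ to $X_s$. It differs by a compact operator from
\[
\tfrac19(D_0-\lam)(D_0-\lam+3)+B.
\]
In the half-plane $\Re\lam<\kappa-5\|P\|_{L^\infty}$, the first term has an inverse of norm at most $\frac9{25}\|P\|_{L^\infty}^{-2}$ on $X_s$. As $\frac{18}{25}<1$, the sum is invertible. So $\calL(\lam)$ is Fredholm in this half-plane. By \eqref{eq:resolvent}, for large negative $\lam$ the operator $\calL(\lam)$ is inverted by a Neumann series in $A$, whose terms are given by formulas independent of $s$. By Lemma~\ref{lem:Fredholm}, $\calL(\lam)^{-1}$ is meromorphic in the half-plane.

Write $t^2g=\tau^d\sum_j(\log\tau)^jg_j(y)$. For all large $s$ the half-plane contains $d$, and $g_j\in X_s$ by \eqref{eq:symbol}. The functions $\calL(\lam)^{-1}g_j$ obtained from two such values of $s$ agree for large negative $\lam$. Hence they agree as meromorphic functions with values in $L^2_{\rm loc}$. Their Laurent coefficients at $d$ thus lie in $X_s$ for all large $s$. In particular they are smooth, and each of their derivatives grows at most polynomially. Set
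\[
\nu=\Re\sum_j\Res_{\lam=d}\frac{j!\,\tau^\lam}{(\lam-d)^{j+1}}\calL(\lam)^{-1}g_j .
\]
Expanding $\tau^\lam=\tau^de^{(\lam-d)\log\tau}$ shows that $\nu$ has degree $d$, and \eqref{eq:pencil} shows that it solves \eqref{eq:density}. Finally $A\nu\in\calS^d$ by Lemma~\ref{lem:L}. Therefore $\nu_{tt}=g-t^{-2}A\nu\in\calC^{d-6}$, and $\nu\in\calC^d$ by Lemma~\ref{lem:classes}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
The profile equations \eqref{eq:PN} say that $\De\phi_0=(\nu_0+\om_0)\phi_0$ and $\p_t^2\nu_0=\De\phi_0^2$. So $\nu_0\in\calC^{-4}$ by Lemma~\ref{lem:classes}. For $M=1$ the two errors are $i\p_t\phi_0\in\calS^{-6}$ and $-\De\nu_0\in\calC^{-8}$, and \eqref{eq:formal} holds.

Assume \eqref{eq:formal} for $M=m\ge1$. Let $f\in\calS^{m-7}$, $g\in\calC^{m-10}$ and $q\in\calT^m$ be the components of these degrees in the three expressions; $g$ and $q$ are real. The inner product maps $\calS^d\times\calS^{d'}$ to $\calT^{d+d'+6}$. Counting degrees, we see that \eqref{eq:formal} holds for $M=m+1$ provided that
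\begin{align}
\ell^{-2}L\phi_m+(\nu_m+\om_m)\phi_0&=f,\label{eq:it1}\\
\p_t^2\nu_m-2\De(\phi_0\Re\phi_m)&=-g,\label{eq:it2}\\
2\Re(\phi_m,\phi_0)&=-q.\label{eq:it3}
\end{align}
For $m=1$ we have $f=-it^{-2}(P+\frac23y\cdot\na_yP)$ and $g=q=0$. Since $L(|y|^2P)=-6P-4y\cdot\na_yP$, the choice \eqref{eq:first} is a solution.

Let $m\ge2$, and apply \eqref{eq:mass} to the partial sums. The left side lies in $\calT^{\ge m-3}$. The component of degree $m-4$ on the right is $2\Im(f,\phi_0)$. Hence $(f,\phi_0)$ is real. Put
\[
\phi_*=\ell^2Rf-\frac q{2\|\phi_0\|^2}\phi_0\in\calS^{m-3}.
\]
For any real $\nu_m\in\calC^{m-4}$, equations \eqref{eq:it1} and \eqref{eq:it3} are solved by
\[
\phi_m=\phi_*-\ell^2R(\nu_m\phi_0)\in\calS^{m-3},\qquad
\om_m=\frac{(f-\nu_m\phi_0,\phi_0)}{\|\phi_0\|^2}\in\calT^{m-4},
\]
and $\om_m$ is real. Equation \eqref{eq:it2} becomes
\[
\p_t^2\nu_m+t^{-2}A\nu_m=2\De(\phi_0\Re\phi_*)-g\in\calC^{m-10},
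\]
which Lemma~\ref{lem:density} solves.
\end{proof}

\section{Construction of the approximate solution}\label{sec:approx}

The following statement contains all that Section~\ref{sec:exact} needs from the expansion.

\begin{prop}\label{prop:approx}
There are radial functions $\Phi,\nu$, smooth on $\Omega\cap\{t\le1\}$ and supported in $\{|x|\le2\}$, and $\om\in C^\infty((0,1])$, with $\nu,\om$ real, such that
\begin{equation}\label{eq:error}
\calE_n(\Phi,\nu)=0,\qquad E:=\calE_\psi(\Phi,\nu,\om)\ \text{ satisfies }\ \|\p_t^bE\|_{H^s}=O(t^\infty)
\end{equation}
for all $b,s$. Moreover, for all $a,b,s,K$ and $\delta>0$,
\begin{gather}
|\p_t^b\p_x^a\Phi|\lesssim t^{-1-b}\ell^{-|a|}\jb y^{-K},\qquad
|\p_t^b\p_x^a\nu|\lesssim t^{-b}\ell^{-2-|a|},\qquad
|\p_t^b\om|\lesssim t^{-b}\ell^{-2},\label{eq:size}\\
\|t\Phi(t,\ell\,\cdot)-P\|_{H^s}+\|\ell^2\nu(t,\ell\,\cdot)-N\|_{H^s}\lesssim\tau,\qquad
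|\om-\ell^{-2}|\lesssim\tau^{-2-\delta}.\label{eq:close}
\end{gather}
\end{prop}

\subsection{Summation of the series}
We measure remainders on $\Omega'=\Omega\cap\{t\le1,\ |x|\le3\}$, where $\rho$ is bounded. For $\mu\in\R$, let $\ti\calC^\mu$ be the space of smooth functions on $\Omega'$ with
\[
|\p_t^b\p_x^af|\lesssim_{a,b}\rho^{\mu-3b-2|a|}\quad\text{for all }a,b.
\]
Let $\ti\calS^\mu$ be the subspace where these bounds hold with an extra factor $\jb y^{-K}$ for every $K$. Let $\ti\calT^\mu$ consist of the $f\in C^\infty((0,1])$ with $|\p_t^bf|\lesssim_b\tau^{\mu-3b}$. The best constants in these bounds serve as seminorms.

By \eqref{eq:rho}, replacing $\rho$ by $\tau$ does not change $\ti\calS^\mu$. So multiplication by an element of $\ti\calC^\mu$ or $\ti\calT^\mu$ maps $\ti\calS^{\mu'}$ to $\ti\calS^{\mu+\mu'}$. By Lemma~\ref{lem:classes}, an element of $\calC^d$ lies in $\ti\calC^\mu$ for all $\mu<d$, and also for $\mu=d$ if it has no logarithms. The same holds for $\calS$ and $\calT$.

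\begin{lem}\label{lem:Borel}
There are radial $\Phi,\ti\nu\in C^\infty(\Omega)$ vanishing for $\rho\ge1$, and $\om\in C^\infty((0,1])$, with $\ti\nu,\om$ real, such that for all $M\ge1$ and $\mu<M$,
\begin{equation}\label{eq:Borel}
\Phi-\phi_{<M}\in\ti\calS^{\mu-3},\qquad\ti\nu-\nu_{<M}\in\ti\calC^{\mu-4},\qquad\om-\om_{<M}\in\ti\calT^{\mu-4}.
\end{equation}
In particular $\Phi\in\ti\calS^{-3}$, $\ti\nu\in\ti\calC^{-4}$ and $\om\in\ti\calT^{-4}$.
\end{lem}

\begin{proof}
This is Borel's argument. Let $\chi$ be smooth and real, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. By scaling, $\chi(\rho/\eps)$ is bounded in $\ti\calC^0$ uniformly in $0<\eps\le1$. Hence each seminorm of $\chi(\rho/\eps)\nu_m$ in $\ti\calC^{m-5}$ is $O(\eps^{1/2})$. Choose $\eps_m\le2^{-m}$ so that those with $|a|+b\le m$ are at most $2^{-m}$, and set
\[
\ti\nu=\sum_{m\ge0}\chi(\rho/\eps_m)\nu_m.
\]
The sum is locally finite in $\Omega$. The terms with $m>M$ form a series converging in $\ti\calC^{M-4}$, since $\rho\le1$ on their supports. The term $m=M$ lies in $\ti\calC^{\mu-4}$. For $m<M$, the function $(\chi(\rho/\eps_m)-1)\nu_m$ vanishes near the origin, so it lies in every $\ti\calC^{\mu'}$. This proves the claim for $\ti\nu$.

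The same argument gives $\Phi$, using the seminorms of $\ti\calS^{m-4}$ with $|a|+b+K\le m$. It gives $\om$ with the cutoffs $\chi(\tau/\eps_m)$. The last assertion follows from the case $M=1$.
\end{proof}

\subsection{Estimates on the error}
It remains to remove the error in the wave equation and to read off the bounds.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $G=\calE_n(\Phi,\ti\nu)$ and $\mu<M$. By \eqref{eq:Borel}, $G-\calE_n(\phi_{<M},\nu_{<M})\in\ti\calC^{\mu-10}$. So $G\in\ti\calC^{\mu-10}$ by \eqref{eq:formal}. As $M$ is arbitrary, $G$ extends smoothly to $[0,1]\times\R^3$, with all derivatives zero at the origin. It is supported in $\{|x|\le1\}$. Let $\zeta$ solve
\[
\zeta_{tt}-\De\zeta=G,\qquad\zeta(0)=\zeta_t(0)=0.
\]
On $[0,1]\times\R^3$ this function is smooth, real, radial and supported in $\{|x|\le2\}$. The relation $\p_t^{b+2}\zeta=\De\p_t^b\zeta+\p_t^bG$ shows, by induction on $b$, that every $\p_t^b\p_x^a\zeta$ vanishes at the origin. By Taylor's formula, $\zeta\in\ti\calC^{\mu'}$ for every $\mu'$.

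Set $\nu=\ti\nu-\zeta$. Then $\calE_n(\Phi,\nu)=0$, and \eqref{eq:Borel} holds with $\nu$ in place of $\ti\nu$. Comparing with the partial sums once more gives $E\in\ti\calS^{\mu-7}$ for every $\mu$. So each derivative of $E$ is $O(t^\infty)$ uniformly in $x$. This proves \eqref{eq:error}, since $E$ is supported in $\{|x|\le1\}$.

The bounds \eqref{eq:size} follow from $\Phi\in\ti\calS^{-3}$, $\nu\in\ti\calC^{-4}$, $\om\in\ti\calT^{-4}$ and $\rho\ge\tau$. Next, \eqref{eq:first} and \eqref{eq:Borel} with $M=2$ give
\[
\Phi-\phi_0\in\ti\calS^{-2},\qquad\om-\om_0\in\ti\calT^{-2-\delta},\qquad\nu-\nu_0\in\ti\calC^{-5/2}.
\]
The first two inclusions prove \eqref{eq:close} for $\Phi$ and $\om$. By the third and \eqref{eq:rho}, the function $\ell^{|a|}|\p_x^a(\nu-\nu_0)|$ is $O(|x|^{-5/4})$ for $|x|\le2$. For $|x|\ge2$ it is $O(|x|^{-2})$, by Lemma~\ref{lem:profile} and because $\nu=0$ there. It is therefore bounded in $L^2$ uniformly in $t$, and
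\[
\big\|\p_y^a\big(\ell^2\nu(t,\ell\,\cdot)-N\big)\big\|=\ell^{\frac12+|a|}\|\p_x^a(\nu-\nu_0)\|\lesssim\tau.\qedhere
\]
\end{proof}

\section{Construction of smooth solutions}\label{sec:exact}

Define
\[
\gamma(t)=-\tau^{-1}+\int_0^t(\om-\ell^{-2})\ud t',\qquad\Psi=e^{i\gamma}\Phi.
\]
Then $\gamma'=\om$, and by \eqref{eq:close}
\begin{equation}\label{eq:phase}
|\gamma+\tau^{-1}|\lesssim_\delta\tau^{1-\delta}.
\end{equation}
For $0<\eps<1$, let $(\psi,n)$ be the solution of \eqref{eq:Za} given by Lemma~\ref{lem:Cauchy} with
\begin{equation}\label{eq:data}
(\psi,n,n_t)(\eps)=(\Psi,\nu,\nu_t)(\eps).
\end{equation}
The differences $u=\psi-\Psi$ and $v=n-\nu$ satisfy
\begin{equation}\label{eq:uv}
\begin{cases}
iu_t+\De u-\nu u=\Psi v+uv-e^{i\gamma}E,\\
v_{tt}-\De v=\De\big(2\Re(\bar\Psi u)+|u|^2\big).
\end{cases}
\end{equation}
We measure them by $Y_{-1}=\|u\|_{H^1}+\|v\|$ and
\[
Y_s=\|u\|_{H^{s+2}}+\|u_t\|_{H^s}+\|v\|_{H^{s+1}}+\|v_t\|_{H^s},\qquad s=0,1,2,\dots
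\]

\begin{prop}\label{prop:apriori}
There are $T_0\in(0,1]$ and constants $C_{s,K}$ with the following property. If $0<\eps<t_*\le T_0$, and the solution with data \eqref{eq:data} exists and satisfies $Y_2\le1$ on $[\eps,t_*]$, then
\[
Y_s(t)\le C_{s,K}t^K\qquad\text{for all }s\ge-1,\ K\ge1,\ t\in[\eps,t_*].
\]
\end{prop}

This is the combination of Lemmas~\ref{lem:low} and~\ref{lem:high} below. In both we assume the hypotheses of the proposition. All constants, including those in $O(t^\infty)$, are independent of $\eps$ and $t_*$. By the Sobolev inequality,
\begin{equation}\label{eq:Linfty}
\|u\|_{L^\infty}+\|u_t\|_{L^\infty}+\|v\|_{L^\infty}+\|v_t\|_{L^\infty}\lesssim1.
\end{equation}
We shall use the following form of Gronwall's lemma for $F\ge0$ on $[\eps,t_*]$:
\begin{equation}\label{eq:Gronwall}
F'\le Ct^{-1}F+O(t^\infty)\ \text{ and }\ F(\eps)=O(\eps^\infty)\quad\Longrightarrow\quad F=O(t^\infty).
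\end{equation}
Indeed, for each $K\ge C$, both the initial value and the derivative of $t^{-K}F$ are bounded above.

\subsection{Estimates in the energy space}

\begin{lem}\label{lem:low}
If $T_0$ is small enough, then $Y_{-1}=O(t^\infty)$.
\end{lem}

\begin{proof}
Since $\ell^3=3^{3/2}t^2$, the bounds \eqref{eq:size} and \eqref{eq:close} give, for small $T_0$,
\[
\|\Phi\|\sim1,\qquad\|\na\Phi\|\lesssim\ell^{-1},\qquad\|\Phi_t\|+\|\Phi\|_{L^\infty}\lesssim t^{-1}.
\]

\noindent
\textit{Step 1.} New unknowns. We move the mean of $v$ with respect to $|\Phi|^2$ into the phase. Set
\[
\beta=-\|\Phi\|^{-2}\int v|\Phi|^2,\qquad V=v+\beta,\qquad\theta=\gamma+\int_\eps^t\beta\ud t',\qquad w=e^{-i\theta}\psi-\Phi.
\]
Then $(V\Phi,\Phi)=0$ and $w(\eps)=0$. Also $|\beta|+\|V\|_{L^\infty}+\|w\|\lesssim1$, by \eqref{eq:Linfty} and $\|w\|\le\|u\|+2\|\Phi\|$. With $\calH=-\De+\nu+\om$ we have
\begin{equation}\label{eq:w}
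i\Phi_t=\calH\Phi+E,\qquad iw_t=\calH w+V(\Phi+w)-E.
\end{equation}
Let $q=|\psi|^2-|\Phi|^2=2\Re(w\bar\Phi)+|w|^2$, and let $z$ solve $z_{tt}-\De z=q$ with zero data at $t=\eps$. Then $v=\De z$, by uniqueness for the wave equation. We shall estimate
\[
\calN^2=\calN_w^2+\|\na z_t\|^2+\|v\|^2+t^{-2}\|\na z\|^2,\qquad\text{where }\ \calN_w^2=\|\na w\|^2+\ell^{-2}\|w\|^2.
\]
Integrating by parts once in $v=\De z$ and using \eqref{eq:size}, we get
\begin{equation}\label{eq:cross}
|\beta|\lesssim\ell^{-1}t^{-1}\|\na z\|,\qquad|(vw,\Phi)|+t\,|(vw,\Phi_t)|\lesssim t^{-1}\|\na z\|\,\calN_w.
\end{equation}

\noindent
\textit{Step 2.} The relative Hamiltonian. Let
\[
\calQ=(\calH w,w)+\int vq+\tfrac12\|\na z_t\|^2+\tfrac12\|v\|^2.
\]
We claim that
\begin{equation}\label{eq:identity}
\calQ'=\int(\nu_t+\om')|w|^2+2\Re(Vw,\Phi_t)+2\Re(E,w_t)+2\beta\Im(E,\Phi).
\end{equation}
The last two terms of $\calQ$ have total derivative $-\int v_t(z_{tt}-\De z)=-\int v_tq$. Hence
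\[
\calQ'=\int(\nu_t+\om')|w|^2+2\Re(\calH w,w_t)+\int Vq_t-\beta\int q_t.
\]
Conservation of $\|\psi\|$ and \eqref{eq:mass} give $\int q_t=-2\Im(E,\Phi)$. Moreover,
\[
\int Vq_t=2\Re\big(V(\Phi+w),w_t\big)+2\Re(Vw,\Phi_t).
\]
Now $\calH w+V(\Phi+w)=iw_t+E$ and $\Re(iw_t,w_t)=0$. This proves \eqref{eq:identity}.

The first term in \eqref{eq:identity} is $O(t^{-1}\calN^2)$ by \eqref{eq:size}. So is the second, by \eqref{eq:cross} and $|(w,\Phi_t)|\lesssim t^{-1}\ell\calN$. The last two are $O(t^\infty)$ by \eqref{eq:error}, because \eqref{eq:w} gives $|(E,w_t)|\lesssim\|\calH E\|+\|E\|$. Thus
\begin{equation}\label{eq:Qprime}
\calQ'\le Ct^{-1}\calN^2+O(t^\infty).
\end{equation}

\noindent
\textit{Step 3.} Coercivity. Put $p=(w,\Phi)$ and
\[
\calF=\calQ+\ell^{-2}|p|^2+C_0t^{-2}\|\na z\|^2.
\]
Let $f=w(t,\ell\,\cdot)$, so that $\calN_w^2=\ell\|f\|_{H^1}^2$. By \eqref{eq:close}, \eqref{eq:Linfty} and Lemma~\ref{lem:L}, for small $T_0$,
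\[
(\calH w,w)+\int v|w|^2+\ell^{-2}|p|^2=\ell\Big((Lf,f)+3^{\frac32}|(f,P)|^2+O(\tau)\|f\|^2\Big)\gtrsim\calN_w^2.
\]
The only other term of $\calF$ without a sign is $2\Re(vw,\Phi)$. By \eqref{eq:cross} and Young's inequality, we can fix $C_0$ so large that $\calF\gtrsim\calN^2$.

\smallskip\noindent
\textit{Step 4.} Conclusion. From \eqref{eq:w}, the symmetry of $\calH$ and $(V\Phi,\Phi)=0$,
\[
p'=-i(Vw,\Phi)+i(E,\Phi)+i(w,E).
\]
So $|p|+|p'|\lesssim\|w\|+O(t^\infty)$. The weights $\ell^{-2}$ and $t^{-2}$ decrease in time. Therefore
\[
\ddt\big(\ell^{-2}|p|^2\big)\le C\calN^2+O(t^\infty),\qquad
\ddt\big(t^{-2}\|\na z\|^2\big)\le2t^{-2}\|\na z\|\|\na z_t\|\le t^{-1}\calN^2.
\]
Together with \eqref{eq:Qprime}, this gives $\calF'\le Ct^{-1}\calF+O(t^\infty)$. Since $\calF(\eps)=0$, \eqref{eq:Gronwall} yields $\calN=O(t^\infty)$. By \eqref{eq:cross}, $\beta$ and $\theta-\gamma$ are then $O(t^\infty)$ as well. The lemma follows from $u=e^{i\theta}w+(e^{i\theta}-e^{i\gamma})\Phi$.
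\end{proof}

\subsection{Estimates on higher derivatives}
The time $T_0$ is now fixed. It will not be decreased as $s$ grows.

\begin{lem}\label{lem:high}
Let $s\ge0$. If $Y_{s-1}=O(t^\infty)$, then $Y_s=O(t^\infty)$.
\end{lem}

\begin{proof}
By \eqref{eq:size}, each derivative of $\Psi$, $\nu$ and $e^{i\gamma}$ is bounded by some power of $t^{-1}$. So any linear term with such a coefficient is $O(t^\infty)$ as soon as its other factor is controlled by $Y_{s-1}$. For the quadratic terms we use \eqref{eq:Linfty} and the product estimate $\|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}$. They give
\begin{equation}\label{eq:tame}
\|uv\|_{H^s}\lesssim Y_{s-1},\qquad\|(uv)_t\|_{H^s}+\|\De|u|^2\|_{H^s}\lesssim Y_s.
\end{equation}
Let
\[
F_s=\sum_{|a|\le s}\big(\|\p_x^au_t\|^2+\|\p_x^av_t\|^2+\|\na\p_x^av\|^2\big).
\]
The first equation of \eqref{eq:uv} shows that $\|\De u\|_{H^s}\le\|u_t\|_{H^s}+O(t^\infty)$. Hence
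\begin{equation}\label{eq:YF}
Y_s^2\lesssim F_s+O(t^\infty).
\end{equation}
For $|a|\le s$, apply $\p_x^a\p_t$ to the first equation of \eqref{eq:uv} and $\p_x^a$ to the second:
\begin{align*}
(i\p_t+\De-\nu)\p_x^au_t&=\Psi\,\p_x^av_t+\p_x^a(uv)_t+r_1,\\
(\p_t^2-\De)\p_x^av&=2\Re(\bar\Psi\,\De\p_x^au)+\p_x^a\De|u|^2+r_2,
\end{align*}
where
\[
r_1=[\p_x^a,\nu]u_t+[\p_x^a,\Psi]v_t+\p_x^a\big(\nu_tu+\Psi_tv-(e^{i\gamma}E)_t\big),\qquad r_2=2\Re\big([\De\p_x^a,\bar\Psi]u\big).
\]
The two commutators in $r_1$ vanish if $s=0$. The remainders involve at most $s+1$ derivatives of $u$, $s$ derivatives of $v$, and $s-1$ derivatives of $u_t$ and $v_t$. So $\|r_1\|+\|r_2\|=O(t^\infty)$. The other terms on the right are $O(t^{-1}Y_s)$ in $L^2$, by \eqref{eq:tame} and $\|\Psi\|_{L^\infty}\lesssim t^{-1}$.

We now use the $L^2$ identity for the Schr\"odinger equation, in which the real potential $\nu$ drops out, and the energy identity for the wave equation. With \eqref{eq:YF} they give
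\[
F_s'\lesssim F_s^{1/2}\big(t^{-1}Y_s+O(t^\infty)\big)\lesssim t^{-1}F_s+O(t^\infty).
\]
At $t=\eps$ we have $v=v_t=0$ and $u_t=ie^{i\gamma}E$, so $F_s(\eps)=O(\eps^\infty)$. We conclude by \eqref{eq:Gronwall} and \eqref{eq:YF}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<T\le T_0$ with $C_{2,1}T\le\frac12$. For small $\eps$ we have $Y_2(\eps)=\|E(\eps)\|_{H^2}<1$. As long as $t\le T$ and $Y_2\le1$, Proposition~\ref{prop:apriori} improves this bound to $Y_2\le\frac12$. By continuity and Lemma~\ref{lem:Cauchy}, the solution with data \eqref{eq:data} exists on $[\eps,T]$ and satisfies
\begin{equation}\label{eq:final}
Y_s(t)\le C_{s,K}t^K\qquad\text{for all }s,K.
\end{equation}
By \eqref{eq:uv}, all time derivatives of $u,v$ are then bounded in every $H^s$ on compact subintervals of $(0,T]$, uniformly in $\eps$. By the Arzel\`a--Ascoli theorem, the solutions converge in $C^\infty_{\rm loc}((0,T]\times\R^3)$ along a sequence $\eps\to0$. The limit $(\psi,n)=(\Psi+u,\nu+v)$ is a radial solution of \eqref{eq:Za}. By Fatou's lemma it inherits all these bounds. In particular $\psi,n\in C^\infty((0,T];H^\infty)$, and \eqref{eq:final} holds on $(0,T]$.

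Rescaling costs only a power of $t$ in each Sobolev norm. So \eqref{eq:close}, \eqref{eq:phase} and \eqref{eq:final} give
\[
\|te^{i/\tau}\psi(t,\ell\,\cdot)-P\|_{H^s}\lesssim\tau^{1-\delta},\qquad\|\ell^2n(t,\ell\,\cdot)-N\|_{H^s}\lesssim\tau.
\]
After decreasing $T$, the case $s=1$, $\delta=\frac12$ implies
\[
\|\na\psi(t)\|\gtrsim t^{-1}\ell^{\frac12}\gtrsim t^{-\frac23},\qquad\|n(t)\|\gtrsim\ell^{-\frac12}\gtrsim t^{-\frac13}.
\]
On $\{|x|>r_0\}$ we have $\jb y^{-1}\le\ell/r_0$. By \eqref{eq:size}, the bounded support of $\Phi$ and \eqref{eq:final}, the functions $\psi$ and $\psi_t$ are therefore $O(t^\infty)$ in every $H^s(|x|>r_0)$. Finally, put
\[
n_0=\nu(0,\cdot),\qquad n_1=-\nu_t(0,\cdot).
\]
These functions are real, radial, smooth away from the origin and supported in $\{|x|\le2\}$. Since $\nu$ is smooth with compact support on $[0,1]\times\{|x|\ge r_0\}$, the mean value theorem and \eqref{eq:final} give
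\[
\|n(t)-n_0\|_{H^{s+1}(|x|>r_0)}+\|n_t(t)+n_1\|_{H^s(|x|>r_0)}\lesssim t.
\]
Thus $(\bar\psi,n)(T-t)$ is a solution on $[0,T)$ that satisfies \eqref{eq:main-rate}, \eqref{eq:main-core} and \eqref{eq:main-remote}.
\end{proof}

\end{document}
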